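# Random automorphisms of homogeneous structures: beyond the random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darji, Elekes, Kalina, Kiss and Vidnyánszky determined which conjugacy classes of the automorphism group of the random graph are not Haar null. We extend this classification to every countable homogeneous graph, to the random tournament, and to all but one of the continuum many Henson digraphs. The generic triangle-free graph needs an additional condition. We also show that the theorem fails in higher arity: for the random $r$-uniform hypergraph with $r\ge3$, the union of the Haar null classes is not Haar null.

## 1. Introduction

A subset of a Polish group $G$ is *Haar null* [1] if it lies in a Borel set $B$ for which some Borel probability measure vanishes on all translates $uBv$. These sets form a σ-ideal, and "almost every" refers to this ideal.

A *portion* of a compact set is a nonempty relatively open subset. In our groups portions may be taken clopen. A set is a *compact catcher* if it contains a translate of every compact set. It is a *compact biter* if it contains a translate of a portion of every nonempty compact set. Compact biters are not Haar null [2].

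### Previous results

* Dougherty and Mycielski [5] showed that almost every permutation of $\mathbb N$ has finitely many finite and infinitely many infinite orbits. Their proof shows that each class of such permutations is a compact biter (see [2]).
* Darji, Elekes, Kalina, Kiss and Vidnyánszky extended the almost-everywhere statement to many permutation groups [2]. They classified the non-Haar null classes for $(\mathbb Q,<)$ in [3].
* For the random graph they proved in [4] that the non-Haar null classes are those satisfying conditions (1) and (2) below. These classes are compact biters, their union is co-Haar null, and those without finite orbits are compact catchers.

The authors of [4] ask for model-theoretic conditions governing this behaviour. To my knowledge, no classification was known for any Henson graph or digraph or for the random tournament.

### Setting

Let $\Sigma$ be a finite set of at least two *colours*, with an involution $\rho\mapsto\bar\rho$. A *$\Sigma$-structure* assigns a colour $c(x,y)$ to each ordered pair of distinct points, with $c(y,x)=\overline{c(x,y)}$. We let $c(x,x)$ be a fixed symbol outside $\Sigma$, so the embeddings are exactly the maps preserving $c$.

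Let $M$ be a countably infinite homogeneous $\Sigma$-structure in which every colour occurs. A finite structure is *allowed* if it embeds in $M$. An *obstruction* is a minimal finite structure that is not allowed. A colour is *neutral* if it occurs in no obstruction. A *clique* is a set in which no pair has a neutral colour.

Call $M$ **tame** if one of the following holds.

* **(a)** There are no obstructions.
* **(b)** There is exactly one neutral colour, and no obstruction has three points.
* **(c)** There is exactly one neutral colour, and the cliques of $M$ have bounded size.

Case (a) includes the random graph, tournament, oriented graph and digraph. Case (b) includes the generic $K_n$-free graphs $H_n$ for $n\ge4$. Case (c) includes $H_3$.

A *Henson digraph* [6] is the generic oriented graph omitting a family of finite tournaments, each with at least three vertices. If it omits a transitive tournament, it falls under (c). Every tournament without a directed 3-cycle is transitive. So every Henson digraph is tame, except the one whose only obstruction is the directed 3-cycle.

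### New results

Write $O_f(A)$ for the union of the $f$-orbits meeting $A$. Types are always types of a single new point over a finite set.

**Theorem A.** *Let $M$ be tame and $f\in\operatorname{Aut}(M)$. The conjugacy class of $f$ is non-Haar null if and only if it is a compact biter, if and only if:*

1. *$f$ has finitely many finite orbits;*
2. *every type over a finite set $A$ is realized outside $O_f(A)$;*
3. *$c(v,fv)$ is a neutral colour for some $v$.*

*There are continuum many such classes, and their union is co-Haar null.*

*In cases (a) and (b), condition (3) follows from (1), and the class is a compact catcher if and only if $f$ satisfies (2) and has no finite orbit. For $H_3$, condition (3) does not follow from (1) and (2).*

For the random graph, this recovers the main theorem of [4] with a much shorter proof and adds the converse to its statement on catchers.

**Corollary B.** *For every countably infinite homogeneous graph, the non-Haar null conjugacy classes of automorphisms are compact biters, and their union is co-Haar null.*

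The proof describes these classes explicitly.

Now take a finite nonempty relational language with all arities at least 2, in which some symbols may be declared symmetric. Its *random structure* is the Fraïssé limit of all finite structures that respect these declarations and whose relations hold only on tuples of distinct points. Random uniform hypergraphs are examples.

**Theorem C.** *In the automorphism group of a random structure, the union of the Haar null conjugacy classes is Haar null if and only if the language is binary. If the language is not binary, this union is a compact biter.*

So in higher arity, no property of almost every automorphism characterizes the non-Haar null classes. Theorem C gives a necessary and sufficient condition of the kind asked for in [4], within this family of structures. We do not unify these results with the case of $(\mathbb Q,<)$.

The idea of building a translation and all conjugators simultaneously, using splitting points, comes from [4]. So does the shifting argument in Lemma 4. Lemma 2 is a version for compact sets of the "moving maximally" arguments of Tent and Ziegler [9].

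## 2. Preliminaries

We write $G_{(A)}$ for the pointwise stabilizer of $A$. If $K$ is a compact set of permutations and $A$ is finite, then $KA$ and $K^{-1}A$ are finite.

**Fact 1** ([2], main theorem and Proposition 4.10). *Let $G\le S_\infty$ be closed. Suppose that for each finite $A$, only finitely many points have finite $G_{(A)}$-orbit. Then almost every $f\in G$ has finitely many finite orbits, and no infinite orbit of any $G_{(A)}$ with $A$ finite is covered by finitely many $f$-orbits.*

Conjugacy classes are Borel [7, 15.14]. For conjugation-invariant sets, left, right and two-sided translates coincide. A nonatomic measure on a Cantor set therefore gives the following.

**Fact 2.** *Let $Z\subseteq G$ be Borel and conjugation-invariant. If there is a Cantor set $K$ such that $\{k\in K:gk\in Z\}$ is countable for every $g$, then $Z$ is Haar null.*

Until Section 6, $M$ is a homogeneous $\Sigma$-structure as above, $0$ is a fixed neutral colour, and $G=\operatorname{Aut}(M)$.

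A type over $A$ is a function $p:A\to\Sigma$ such that adding a new point $w$ with $c(w,a)=p(a)$ gives an allowed structure. Two points are *neutral* to each other if they are distinct and have a neutral colour. Two sets are neutral to each other if all pairs between them are.

Every obstruction is a clique. Hence **a finite structure is allowed if and only if all its cliques are allowed.** We use the following consequences freely.

* Suppose $A\subseteq A'\subset M$ are finite and $S\supseteq A$ is allowed. Then $S$ embeds over $A$ so that $S\setminus A$ avoids $A'$ and has any prescribed neutral colours towards $A'\setminus A$.
* Every type has infinitely many realizations and can be extended by arbitrary neutral values.
* The union of types over two mutually neutral sets is a type.

Put
$$U=\{k\in G: v\text{ and }kv\text{ are neutral for some }v\}.$$
This set is open and invariant under conjugation and inversion.

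## 3. Splitting lemmas

**Lemma 1.** *There are an allowed structure $D$ and types $\alpha,\beta$ over it with the following properties. Over any copy of $D$ in $M$, each realization of $\alpha$ is neutral to each realization of $\beta$. Conversely, every neutral pair $(x,y)$ realizes $(\alpha,\beta)$ over some copy of $D$.*

*Proof.* For each non-neutral colour $\rho$, choose an obstruction $D_\rho\sqcup\{x_\rho,y_\rho\}$ with $c(x_\rho,y_\rho)=\rho$. Let $D$ be the disjoint union of the $D_\rho$ and one further point $d$, with neutral colours between the parts. On $D_\rho$, let $\alpha,\beta$ be the types of $x_\rho,y_\rho$. Choose $\alpha(d)\ne\beta(d)$.

The point $d$ prevents realizations of $\alpha$ and $\beta$ from being equal, and $D_\rho$ prevents them from having colour $\rho$. Conversely, attach $D$ to a neutral pair according to $(\alpha,\beta)$. Every clique then has at most two points or is a copy of a proper part of an obstruction. So this structure is allowed. ∎

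**Lemma 2.** *Let $Q\subseteq U$ be compact. Every type has an extension all of whose realizations $w$ are neutral to $kw$ for all $k\in Q$.*

*Proof.* Split $Q$ into finitely many compact pieces and treat them successively. We may thus assume that there is a neutral pair $(x,y)$ with $kx=y$ for all $k\in Q$. Choose a copy $D$ over which $(x,y)$ realizes $(\alpha,\beta)$.

Let $p$ be a type over $A$, and put $A^+=A\cup QA$. Choose $w$ with the same type as $x$ over $D\cup Q^{-1}D$, such that $\{w\}\cup Qw$ avoids $A^+$. Then $(w,kw)$ realizes $(\alpha,\beta)$ over $D$ for every $k\in Q$.

Take a copy $D_1$ of $D$ over $\{w\}\cup Qw$ that is neutral to $A^+$. Then $D_1\cup Q^{-1}D_1$ is neutral to $A$. Extend $p$ by the type of $w$ over this set. If $w'$ realizes the extension and $k\in Q$, then $(w',kw')$ realizes $(\alpha,\beta)$ over $D_1$. ∎

**Lemma 3.**

*(i) If no obstruction has three points, then $U=G\setminus\{1\}$.*

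*(ii) In case (c), $U\cup\{1\}$ contains $G_{(A)}$ for some finite $A$, and $G\setminus U$ is Haar null.*

*Proof.* We first show that any $k\ne1$ moves a realization of any type $p$ over any $A$. Suppose $a\notin A$ is moved by $k$. There are infinitely many $b$ with $c(b,a)\ne0$ and $c(b,x)=0$ for all $x\in A\cup\{ka\}$, and $k$ moves each of them. The case $A=\emptyset$ shows that $k$ moves infinitely many points, so a suitable $a$ always exists. Choose such a $b$ with $kb\notin A$. Extend $p$ so that $p(b)\ne0$ and $p(kb)=0$. Every realization of this extension is moved by $k$.

(i) Let $k\ne1$. Choose a copy $\{d_1,\dots,d_s\}$ of $D$ point by point, with $d_i$ moved by $k$ and neutral to $k^{\pm1}d_j$ for $j<i$. Then $D\cap k^{-1}D=\emptyset$, and $d_i$ is neutral to $k^{-1}d_j$ whenever $i\ne j$.

Put $p(d_i)=\alpha(d_i)$ and $p(k^{-1}d_i)=\beta(d_i)$. In the corresponding one-point extension, a clique meeting both $D$ and $k^{-1}D$ has at most three points. Hence $p$ is a type. By Lemma 1, any realization $w$ is neutral to $kw$.

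(ii) Let $A\sqcup\{x\}$ be a clique of maximum size $m$. Distinct realizations of the type of $x$ over $A$ are neutral. Every $k\in G_{(A)}\setminus\{1\}$ moves one of them, so $k\in U$.

Consider the tuples $(h_1,\dots,h_m)\in G^m$ such that $\{h_1y,\dots,h_my\}$ is an $m$-point clique for infinitely many $y$. They form a dense $G_\delta$ set. Indeed, any $m$ finite partial automorphisms can be extended by sending a new point, of colour $0$ to all their domains, to the points of a clique of colour $0$ to all their ranges. By Mycielski's theorem [7, 19.1], there is a Cantor set $K$ all of whose $m$-tuples of distinct elements have this property.

Let $Z$ consist of the elements outside $U$ with finitely many fixed points. Suppose $h_1g,\dots,h_mg\in Z$ for distinct $h_i\in K$. Then $\{g^{-1}y,h_1y,\dots,h_my\}$ is a clique of size $m+1$ for suitable $y$, which is impossible. By Fact 2, $Z$ is Haar null. By Fact 1, so is $G\setminus U$. ∎

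Call $f\in G$ **regular** if the union $N$ of its finite orbits is finite and there is a function $\sigma$, from types over $N$ to neutral colours, with this property:

> Every type $p$ over a finite $A\supseteq N$ has a realization $z\notin O_f(A)$ with $c(z,fz)=\sigma(p|_N)$.

For $z\notin N$, write $\sigma(z)$ for the value of $\sigma$ on the type of $z$ over $N$. If $f$ is regular then so is $f^{-1}$, since $c(z,f^{-1}z)=\overline{c(z,fz)}$.

**Lemma 4.** *If $M$ is tame and $f$ satisfies (1)–(3), then $f$ is regular.*

*Proof.* If there is only one neutral colour, apply Lemma 2 to $\{f\}$ and then use (2).

In case (a), suppose no colour works for some type $t$ over $N$. For each $\rho\in\Sigma$, choose $p_\rho\supseteq t$ over $A_\rho$ with no realization $z\notin O_f(A_\rho)$ satisfying $c(z,fz)=\rho$. This property is preserved by powers of $f$ that fix $N$ pointwise. We may therefore make the sets $A_\rho\setminus N$ pairwise disjoint. Then $\bigcup_\rho p_\rho$ is a type, and applying (2) to it gives a contradiction. ∎

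Call $K\subseteq G$ **separated** if $h^{-1}h'\in U$ for all distinct $h,h'\in K$. In that case $K^{-1}$ is also separated.

To *substitute* a structure $Z$ for a point $s$ of a structure $S$ means to replace $s$ by $Z$, giving every point of $Z$ the colours of $s$ towards $S\setminus\{s\}$. Call $Z$ *$n$-harmless* if the result is allowed whenever $S$ is allowed and $|S|\le n$.

**Lemma 5.** *Let $K$ be compact and separated, let $\mathcal C$ be a finite clopen partition of $K$, and let $n\ge1$. Let $Y_1$ and $W=\{w_1,\dots,w_s\}$ be disjoint finite subsets of $M$. After moving $W$ by an element of $G_{(Y_1)}$, there are finite clopen partitions $\mathcal C_j$ refining $\mathcal C$ such that:*

* *(i) $KY_1,Kw_1,\dots,Kw_s$ are pairwise disjoint;*
* *(ii) if $i<j$, $h,h'\in K$ and $h'w_i\ne hw_i$, then $h'w_i$ is neutral to $hw_j$;*
* *(iii) $Lw_j$ is $n$-harmless for each $L\in\mathcal C_j$;*
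* *(iv) if $h,h'$ lie in different cells of $\mathcal C_j$, then $hw_j$ is neutral to $h'w_j$.*

*Proof.* Choose the new points $w_j$ successively. Start with the required type over $A=Y_1\cup\{w_i:i<j\}$, and extend it three times.

First extend it by neutral values on $K^{-1}KA\setminus A$. By (i) for the earlier points, $h^{-1}h'w_i$ lies outside $A$ unless it equals $w_i$. This secures (ii).

Next consider each of the finitely many isomorphism types of an allowed structure $S$ with at most $n$ points and a distinguished point $x$. Take a copy of $S\setminus\{x\}$ neutral to the current domain of the type, and add the type of $x$ over that copy. Refine $\mathcal C$ to $\mathcal C_j$ so that the members of a cell agree on all these copies. For a cell $L$, the set $Lw_j$ together with the common image of the copy of $S\setminus\{x\}$ will realize the substitution inside $M$. This secures (iii).

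Finally, apply Lemma 2 to the compact set of all $h^{-1}h'$ with $h,h'$ in different cells of $\mathcal C_j$. This secures (iv). Choose a realization outside $K^{-1}KA$ to obtain (i). ∎

## 4. Translating a compact set into one class

**Theorem 6.** *Let $f$ be regular, and let $N$ be the union of its finite orbits. Let $K$ be nonempty, compact and separated, with $h|_N=f|_N$ for all $h\in K$. Then there is $g\in G$ such that $hg$ is conjugate to $f$ for every $h\in K$.*

The hypotheses also hold for $(K^{-1},f^{-1})$. We will alternate between the two pairs.

Call a set *convex* if it contains $N$ and meets each infinite $f$-orbit in a possibly empty interval of consecutive points. An **approximation** for $(K,f)$ consists of finite sets $N\subseteq X_0\subseteq X\subset M$ and embeddings $\gamma,\phi_h:X\to M$, for $h\in K$, satisfying:

* **(A1)** The map $h\mapsto\phi_h$ is locally constant, $\phi_h|_N$ is a permutation of $N$ independent of $h$, and $\phi_hX$ is convex.
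* **(A2)** For $x\in X$ and $h\in K$, we have $h\gamma x\in X$ if and only if $x\in X_0$.
* **(A3)** For $x,x'\in X$ and $h\in K$, we have $c(h\gamma x,x')=c(f\phi_hx,\phi_hx')$.

Only $\gamma|_{X_0}$ is a permanent part of $g$. The other values of $\gamma$ witness that the construction can continue.

**Lemma 7.** *Given an approximation for $(K,f)$ and points $y^*,z^*\in M$, there is an approximation $(Y_0,Y,\delta,(\psi_h))$ for $(K^{-1},f^{-1})$, with $\psi_h$ attached to $h^{-1}$, such that:*

* *$\delta Y_0=X$, and $(\delta|_{Y_0})^{-1}$ extends $\gamma|_{X_0}$;*
* *$K^{-1}X\cup\{y^*\}\subseteq Y$;*
* *$\psi_hh^{-1}$ extends $\phi_h$, and $z^*\in O_f(\psi_hY)$, for every $h\in K$.*

*Proof.* Put $Y_1=K^{-1}X\cup\{y^*\}$. By (A2), $\gamma X_0\subseteq h^{-1}X$ for every $h$, while $\gamma(X\setminus X_0)$ avoids $K^{-1}X$. Composing $\gamma$ with an automorphism fixing $K^{-1}X$ pointwise preserves (A2), (A3) and $\gamma|_{X_0}$. We may therefore assume that $\gamma(X\setminus X_0)$ avoids $Y_1$. Put $Y_0=\gamma X$.

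Let $\mathcal C$ be the partition of $K$ according to the value of $(\phi_h,h^{-1}|_X)$. We make all choices so that $\psi_h$ depends only on the cell of $h$.

**Step 1: the existing orbits and $z^*$.** Define
$$\psi_h(h^{-1}x)=\phi_hx,\qquad \psi_h(\gamma x)=f\phi_hx\qquad(x\in X).$$
By (A3), this is a well-defined embedding of $h^{-1}X\cup Y_0$. Its range $\phi_hX\cup f\phi_hX$ is convex.

For each cell $C$ on which $z^*\notin O_f(\phi_hX)$, choose $w_C\notin Y_1\cup Y_0$ such that setting $\psi_hw_C=z^*$ extends the embedding for $h\in C$. Choose these points distinct, and make these extensions. Let $W$ consist of $\gamma(X\setminus X_0)$ and all the points $w_C$. Put
$$Y=Y_1\sqcup W,\qquad E=Y\setminus Y_0.$$

Call the points of $Y$ at which $\psi_h$ is still undefined the *seeds of $h$*. They lie in $E$ and include all of $Y_1\setminus h^{-1}X$. Wherever $\psi_h$ is defined on $E$, we have
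$$f^{-i}\psi_hy\notin\operatorname{ran}\psi_h\qquad(y\in E,\ i\ge1).\tag{4.1}$$
This is clear for $w_C$. Otherwise $\psi_hy\in\phi_hX\setminus f\phi_hX$, and it follows from convexity.

**Step 2: the seeds.** Treat the seeds of $h$ one at a time, sending each into an $f$-orbit that the current range $B$ does not meet. This preserves convexity and (4.1).

The image $z$ of the next seed must have a prescribed type over $B$, and this type determines $\sigma(z)$. We also require
$$\begin{aligned}
c(f^{-1}\psi_hy,z)&=\sigma(\psi_hy)&&\text{for }y\in E\text{ already in the domain},\\
c(z,f\psi_hy')&=\sigma(z)&&\text{for earlier seeds }y',\\
c(z,fz)&=\sigma(z).
\end{aligned}$$
The points $f^{-1}\psi_hy$ and $f\psi_hy'$ are distinct and lie outside $B$. This follows from (4.1) and the fact that each seed image is the only point of $B$ in its orbit. So the first two lines merely extend the type by neutral values. Regularity provides a realization in a new orbit satisfying the third line.

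We now have embeddings $\psi_h:Y\to M$ with
$$c(\psi_hy,f\psi_hy')=\sigma(\psi_hy)\qquad(y\in E,\ y'\text{ a seed of }h).\tag{4.2}$$
The map $\psi_h|_N$ is a permutation of $N$ independent of $h$. Hence $\sigma(\psi_hy)$ is independent of $h$.

Apply Lemma 5 with $n=2|Y|+1$. Transport $\gamma$, the maps $\psi_h$ and the sets $Y_0,Y,E$ along the automorphism it provides. That automorphism fixes $Y_1$ pointwise, so everything above is preserved.

**Step 3: one amalgam for all $h$.** Let $\hat E=\{\hat y:y\in E\}$ be a disjoint copy of the structure $E$. Make $S=KY\sqcup\hat E$ a structure by setting
$$c(\hat y,hy')=c(\psi_hy,f\psi_hy')\qquad(y\in E,\ y'\in Y,\ h\in K).\tag{4.3}$$
By (4.1), the right side belongs to $\Sigma$. We check that it depends only on $y$ and $x=hy'$. By Lemma 5(i), there are three cases.

* If $x\in X$, then $f\psi_hy'=\psi_h\gamma x$, so the value is $c(y,\gamma x)$.
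* If $x\in KY_1\setminus X$, then $y'$ is a seed of $h$. By (4.2), the value is a neutral colour depending only on $y$.
* If $x\in KW$, then $x$ determines $y'$ and the $\mathcal C$-cell of $h$, by Lemma 5(i) and (iv).

For each $h$, the substructure $hY\cup\hat E$ is allowed. It embeds in $M$ by $hy'\mapsto f\psi_hy'$ and $\hat y\mapsto\psi_hy$.

We claim that $S$ is allowed. It suffices to consider a clique $T$ meeting $\hat E$. Such a clique avoids $KY_1\setminus X$. If it also avoids $KW$, it lies in the allowed set $X\cup\hat E$.

Otherwise, take the largest $j$ for which $T_1=T\cap Kw_j$ is nonempty. Put $T_0=T\setminus T_1$ and $L_0=\{h\in K:hw_j\in T_1\}$. By Lemma 5(iv), $L_0$ lies in a single cell $L\in\mathcal C_j$. By Lemma 5(ii),
$$T\cap Kw_i\subseteq\{hw_i\}\qquad(i<j,\ h\in L_0).$$
Thus, for $h\in L_0$, the set $T_0\cup\{hw_j\}$ lies in $hY\cup\hat E$. It is therefore allowed and has at most $n$ points.

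Moreover, the type of $hw_j$ over $T_0$ is the same for all $h\in L_0$. Its values on $X$ and $\hat E$ depend only on the $\mathcal C$-cell of $h$, and its value on a point of $T\cap Kw_i$ is $c(w_j,w_i)$. So $T$ arises by substituting $T_1\subseteq Lw_j$ for one point of this allowed set. Lemma 5(iii) shows that $T$ is allowed, proving the claim.

**Step 4: the new approximation.** Embed $S$ in $M$ over $KY$. For $y\in E$, let $\delta y$ be the image of $\hat y$. On $Y_0$, put $\delta=\gamma^{-1}$. The first case in Step 3 shows that $\delta$ is an embedding.

Condition (A1) holds by construction. Condition (A2) holds because $\delta Y_0=X\subseteq hY$, whereas $\delta E$ avoids $KY$. Condition (A3) now reads
$$c(h^{-1}\delta y,y')=c(f^{-1}\psi_hy,\psi_hy').$$
For $y\in E$ this is (4.3). For $y=\gamma x$, both sides equal $c(\phi_hx,\psi_hy')$. ∎

*Proof of Theorem 6.* Start with $X_0=X=N$ and $\gamma=\phi_h=\mathrm{id}_N$. Apply Lemma 7 alternately to $(K,f)$ and $(K^{-1},f^{-1})$. In each of the two kinds of step, let $y^*$ and $z^*$ run through $M$.

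The maps $\gamma|_{X_0}$ increase to an automorphism $g$. The maps $\phi_h$ increase to embeddings $\phi_h:M\to M$. Taking $x\in X_0$ and $x'=h\gamma x$ in (A3) gives $\phi_hhg=f\phi_h$. So the range of $\phi_h$ is a union of $f$-orbits. It meets every orbit, and hence $\phi_h\in G$. ∎

## 5. Proofs of Theorem A and Corollary B

**The equivalence.** By Fact 1 and Lemma 3, almost every $f$ satisfies (1)–(3). These conditions are conjugation-invariant, so every non-Haar null class satisfies them.

Conversely, suppose $f$ satisfies (1)–(3). It is regular by Lemma 4. By Lemma 3, there is a finite $A$ with $G_{(A)}\subseteq U\cup\{1\}$. Translate a given nonempty compact set so that it contains $f$. The portion agreeing with $f$ on $N\cup A$ is separated, so Theorem 6 applies to it. Hence the class of $f$ is a compact biter, and is not Haar null.

**Catchers.** In cases (a) and (b), $U=G\setminus\{1\}$. Thus (1) implies (3), and we may take $A=\emptyset$. If also $N=\emptyset$, the portion above is the whole compact set, so the class is a catcher.

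For the converse, build a binary tree of finite partial automorphisms $k_s$, starting from the empty map. At even levels, extend $k_s$ in two different ways to the first point outside its domain. At odd levels, do the same for its inverse. The branches give a compact set $K\subseteq G$.

Fix $g\in G$. If the partial map $k_sg$ has no cycle, then at most one of its two extensions closes a cycle. Hence some element of $Kg$ has no finite orbit. A class with a finite orbit is therefore not a catcher.

**Continuum many classes.** Fix a colour $\rho\ne0$ and a nonempty set $I$ of odd positive integers. Start with one orbit $(u_i)_{i\in\mathbb Z}$, where $fu_i=u_{i+1}$. For $i<j$, let $c(u_i,u_j)$ be $\rho$ if $j-i\in I$, and $0$ otherwise. Cliques have at most two points, so all finite substructures are allowed.

Given a type $p$ over a finite subset $A$ of the structure built so far, add an orbit $(v_i)_{i\in\mathbb Z}$ with $c(v_i,f^ia)=p(a)$ for $a\in A$. Put $c(v_i,b)=0$ for all other old points $b$, and $c(v_i,v_j)=0$ for $i<j$. Every new clique lies in some $\{v_i\}\cup f^iA$, so it is allowed.

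Treat all types in countably many steps. The union has the extension property and is therefore isomorphic to $M$. The automorphism $f$ satisfies (1)–(3). Its class determines $I$, since $I=\{n\ge1:c(v,f^nv)\ne0\text{ for some }v\}$.

**The triangle-free graph.** Repeat this construction for $H_3$, but join consecutive points in every orbit, including the first. If $v_i,v_{i+1}$ had a common old neighbour $b$, then $v_0$ would be joined to the adjacent points $f^{-i}b$ and $f^{-i-1}b$. This is impossible because $p$ is a type. So no triangle arises. The resulting automorphism satisfies (1) and (2), but maps every vertex to a neighbour, so it fails (3). This completes the proof of Theorem A. ∎

*Proof of Corollary B.* By Lachlan and Woodrow [8], up to complementation the graph is the random graph, some $H_n$, or a disjoint union of complete graphs of equal size. Only the last case remains. Its group is $\operatorname{Sym}(J)^I\rtimes\operatorname{Sym}(I)$.

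Write $\bar f$ for the induced permutation of the components. A component in an $\bar f$-cycle of finite length $k$ has a *return map*, the restriction of $f^k$ to it. As usual in wreath products, the class of $f$ is determined by the cycle type of $\bar f$, with each finite cycle labelled by the class of its return map.

Call a permutation *typical* if it acts on a finite set, or has finitely many finite and infinitely many infinite orbits. We show that the non-Haar null classes are exactly those for which $\bar f$ and all return maps are typical.

By [5], each symmetric group involved has a probability measure vanishing on all translates of its set of non-typical elements. Choose all coordinates of $h=((h_i)_{i\in I},\bar h)$ independently from these measures. For fixed $u,v$, the permutation $\overline{uhv}$ is almost surely typical. Given $\bar h$, each return map of $uhv$ is a product in which some $h_i$ occurs exactly once. By Fubini's theorem, it is almost surely typical. So the stated condition holds almost everywhere.

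Now let $f$ satisfy the condition, and let $K$ be compact and nonempty. By [5], we may replace $K$ by a translate of a portion so that every $\bar h$, $h\in K$, is conjugate to $\bar f$. On a further portion they all have the same finite cycles.

For each of these finitely many cycles in turn, choose a component in it. Right translation by a permutation supported on that component right-translates its return map and does not affect the other cycles. By [5] again, after such a translation and passage to a portion, all these return maps lie in the required class. Thus the class of $f$ is a compact biter. ∎

## 6. Proof of Theorem C

A binary random structure falls under case (a) of Theorem A. So let $M$ be a random structure with a relation $R$ of arity $r\ge3$, and let $G=\operatorname{Aut}(M)$. Fix a set $N$ of $r-3$ points, and put $V=M\setminus N$.

**Proposition 8.** *For every nonempty compact $K\subseteq G_{(N)}$ there is $g\in G_{(N)}$ with the following property. For each $h\in K$, any partial map with infinite domain extends to only countably many conjugates of $hg$.*

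This implies Theorem C. There is a Cantor set in $G$ whose members all fix one infinite set pointwise. To obtain it, use the binary tree from Section 5, and after each level add to all its maps a common new fixed point that is in no relation with the points used so far. By Fact 2, each $hg$ in Proposition 8 then has a Haar null class. Every nonempty compact set has a portion that translates into $G_{(N)}$, so the union of the Haar null classes is a compact biter.

### 6.1. A hypergraph on $V$

Call a triple $e\subseteq V$ an *edge* if $R$ holds for some enumeration of $e\cup N$. Automorphisms preserving $N$ setwise preserve edges. Randomness gives the following extension property.

**(E)** Let $N\subseteq A\subseteq A'$ be finite. Every type over $A$ has infinitely many realizations $w$ obeying any given prescription of which triples $\{w,u,u'\}$ are edges, where $\{u,u'\}$ ranges over the pairs in $A'\setminus N$ not contained in $A$.

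**Lemma 9.** *If $Q\subseteq G_{(N)}\setminus\{1\}$ is compact, every type over a finite $A\supseteq N$ has an extension all of whose realizations are moved by every $k\in Q$.*

*Proof.* Treating finitely many pieces of $Q$ successively, we may assume that all $k\in Q$ map one pair $\pi\subseteq V$ onto the same pair $\pi'\ne\pi$. Infinitely many points $d\notin\pi\cup\pi'$ form an edge with $\pi$ but not with $\pi'$. Every $k\in Q$ moves every such point.

Choose such a $d$ outside $A\cup Q^{-1}A$, and choose $d'\in V\setminus(\{d\}\cup Qd)$. By (E), we may require that $\{w,d,d'\}$ is an edge and that no $\{w,kd,kd'\}$, $k\in Q$, is an edge. ∎

The *link* of $x\in V$ is the graph on $V$ formed by the pairs that make an edge with $x$. Limits of sets and graphs are taken pointwise. A *limit link* of $Z\subseteq V$ is a limit of the links of a sequence of distinct points of $Z$.

Let $\Pi$ be the complement of a one-way infinite path through all of $V$. This graph has no nontrivial automorphism and is not locally finite. By (E), choose an infinite set $P_0\subseteq V$ whose links converge to $\Pi$.

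### 6.2. Construction of $g$

Enumerate $V=\{v_1,v_2,\dots\}$ and fix $a\in V$. We construct two partitions $(X_m)_{m\ge1}$ and $(Y_m)_{m\ge1}$ of $V$ into finite sets, with $gX_m=Y_m$. Symbols such as $X_{<m}$ denote the corresponding unions. Start with $g|_N=\mathrm{id}$ and $X_1=\{a\}$.

At an odd stage $m$, the sets $X_1,\dots,X_m$ and the map $g|_{X_{<m}}$ are given. Put
$$Y_{m+1}=\bigl(K^{-1}X_{\le m}\cup\{v_1,\dots,v_m\}\bigr)\setminus Y_{<m}.$$
Extend the partial automorphism $g$ to $X_m$, with image $Y_m$ disjoint from $Y_{<m}\cup Y_{m+1}$, so that for every $w\in Y_m$:

* **(F1)** $Kw$ is disjoint from $K(Y_{\le m+1}\setminus\{w\})$, and hence from $X_{\le m}$.
* **(F2)** If $h,h'\in K$ and $hw=h'w$, then $h$ and $h'$ agree on $Y_{<m}$.

We may also prescribe arbitrarily which triples in $Y_{\le m+1}$ meeting both $Y_m$ and $Y_{m+1}$ are edges. To achieve all this, choose the points of $Y_m$ one at a time. Use (E) for the prescription and Lemma 9 for (F2), and then avoid a finite set for (F1).

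At even stages, do the same with the roles of $X$ and $Y$ exchanged and with $g^{-1},K^{-1}$ in place of $g,K$. The result is an element $g\in G_{(N)}$. Put $f_h=hg$.

Before specifying the prescriptions, we record some facts that hold whatever they are. Give $z\in X_m$ the *level* $\ell(z)=m$, and call $z$ odd or even accordingly. Call $z$ and $f_hz$ *adjacent*, for any $h\in K$. Adjacency is a locally finite graph, since $K$ is compact.

**(L1)** If $z$ is odd, then $\ell(f_hz)=\ell(z)+2$. If $z$ is even, then $\ell(f_h^{-1}z)=\ell(z)+2$. Call these vertices the *children* of $z$. Every vertex has at most one parent.

This follows from (F1) and the definition of the next levels.

**(L2)** Adjacent vertices of equal parity are parent and child. Adjacent vertices of opposite parity have consecutive levels, and the higher one is not a child.

The first assertion follows from (L1). For the second, let $z'=f_hz$ and $z$ have opposite parity. By (L1), $z$ has an even level $m$ and $z'$ has an odd level $m'$. Since $KY_m\subseteq X_{\le m+1}$, we have $m'\le m+1$. Symmetrically, $m\le m'+1$. If $m'=m+1$ and $z'$ were a child, then $z'\in KY_{m-1}\cap KY_m$, contrary to (F1). The other case is symmetric.

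Consequently, every $f_h$-orbit in $V$ is infinite and has a unique *turn* $(t,f_ht)$, with $t$ even and $f_ht$ odd. Moving away from the turn in either direction, levels increase by 2 at each step. The $f_h$-orbit $O_h$ of $a$ has levels $\dots,6,4,2,1,3,5,\dots$. Put
$$T=\bigcup_{h\in K}O_h,\qquad P=T\cup P_0.$$

Call a triple *$m$-mixed* if its highest level is $m+1$ and it contains a vertex of level $m$. These are exactly the triples whose status we may prescribe at stage $m$. We use this rule.

> **(R)** An $m$-mixed triple is an edge if and only if exactly one of its pairs is adjacent and the remaining vertex lies in $T\cup(P_0\cap X_{<m})$.

The rule is not circular. At an odd stage $m$, name each vertex of level $m+1$ by its $g$-image in the known set $Y_{m+1}$. For vertices of level at most $m+1$, the equation $f_hz=z'$ is impossible if $\ell(z)=m$ or $\ell(z')=m+1$, by (L1). In all other cases both $gz$ and $z'$ are already known. Thus adjacency and the portions of the paths $O_h$ on these levels are known before $Y_m$ is chosen. Even stages are symmetric.

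### 6.3. Limits of links

Let $\Gamma_h$ be the graph $\{\{u,f_hu\}:u\in V\}$.

**Claim 1.** *The links of the points of $O_h$ converge to $\Gamma_h$. Every limit link of $T$, or of a single $f_h$-orbit, is locally finite.*

*Proof.* Fix $x_0\in V$ and distinct $u,u'\in V$, all of level at most $\lambda$. Let $f=f_h$, and let $x$ be a point of large level in the $f$-orbit of $x_0$. The required size of $\ell(x)$ will depend only on $\lambda$, not on $h$. Assume $x$ is odd. For even $x$, reverse the direction.

For $n\ge\lambda+1$, the vertices $f^{-n}u$ and $f^{-n}u'$ are even children, with parents $f^{-n+1}u$ and $f^{-n+1}u'$. Their maximum level is $2n+s$, where $s$ is even, independent of $n$, and $|s|\le2\lambda$. Choose $n$ with
$$(\ell(x)-2n)-(2n+s)=\pm1.$$
When $\ell(x)$ is large, we have $n\ge\lambda+1$ and $\ell(x)-2n>\lambda+1$. The turn of the orbit of $x_0$ has levels at most $\lambda+1$. Hence $f^{-n}x$ is an odd child of level $\ell(x)-2n$.

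The triple $f^{-n}\{x,u,u'\}$ is therefore mixed and consists of children. By (L2), its only possible adjacent pair is $f^{-n}\{u,u'\}$. That pair is adjacent exactly when $\{u,u'\}\in\Gamma_h$.

By (R), if $\{x,u,u'\}$ is an edge then $\{u,u'\}\in\Gamma_h$, and the converse holds when $x_0=a$. Since the bounds are uniform in $h$, all the limit links in question are subgraphs of the adjacency graph. ∎

It follows that $\Pi$ is the only limit link of $P$ that is not locally finite. Hence
$$\text{the identity is the only automorphism of the hypergraph on }V\text{ that preserves }P.\tag{6.1}$$

**Claim 2.** *Every $f_h$-orbit other than $O_h$ meets $P$ in a finite set.*

*Proof.* By Claim 1, the orbit meets $P_0$ in a finite set. We show that it can meet $T$ only in its turn.

Suppose that a point $x$ of the orbit, outside the turn, lies in $O_{h'}$. Assume $x$ is odd; the even case is symmetric. Its unique parent is $z=f_h^{-1}x=f_{h'}^ja$ for some $j\ge0$. Thus $hgz=h'gz$. By (F2), $f_h$ and $f_{h'}$ agree on all levels below $\ell(z)$. Therefore $z=f_h^ja$, and the orbit is $O_h$, a contradiction. ∎

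Now fix $h$, and write $f=f_h$ and $O=O_h$. For $z\in V$, let
$$L(z)=\{u\in V:\{z,fz,u\}\text{ is an edge}\}.$$

**Claim 3.** *If the points $z_i\in V$ are distinct and $L(z_i)\to L$, then either $L=f^jP$ for some $j\in\mathbb Z$, or $L$ is a cofinite subset of $O$.*

*Proof.* Write $z_i=f^{j_i}t_i$, where $(t_i,ft_i)$ is a turn with set of levels $\{b_i,b_i+1\}$. Passing to a subsequence, either $j_i$ is constant or $|j_i|\to\infty$.

Fix $u\in V$, and put $u_i=f^{-j_i}u$ and $e_i=\{t_i,ft_i,u_i\}$. For large $i$ this is a triple, and $u\in L(z_i)$ exactly when $e_i$ is an edge.

Suppose $j_i=j$ is constant. Then $b_i\to\infty$. Eventually $e_i$ is $b_i$-mixed and $\ell(u_i)<b_i-2$, so the turn is its only adjacent pair. Rule (R) gives $L=f^jP$.

Suppose $|j_i|\to\infty$. Then $\ell(u_i)\to\infty$. By Claim 2, for points of sufficiently high level in the orbit of $u$, membership in $T$ and membership in $P$ are both equivalent to $u\in O$. For large $i$ there are two cases.

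* Suppose $\ell(u_i)\le b_i+2$. Then $e_i$ is mixed and contains the adjacent pair $\{t_i,ft_i\}$. If $u\notin O$, it is not an edge. If $u\in O$ and $\ell(u_i)<b_i-2$, it is an edge.

* Suppose $\ell(u_i)\ge b_i+3$. Assume $u_i$ is odd; otherwise reverse the direction. Choose $n\ge1$ with $\ell(u_i)-\ell(t_i)-4n=\pm1$. Since $\ell(u_i)-2n\ge\ell(u_i)/2$ is large, $f^{-n}u_i$ is an odd child of this level. The vertex $f^{-n}t_i$ is an even child whose level differs from it by 1. Its parent $f^{-n+1}t_i$ is even and lower than both. Thus $f^{-n}e_i$ is mixed, and by (L2) this parent and child form its only adjacent pair. So $e_i$ is an edge exactly when $u\in O$.

Therefore $L\subseteq O$. Also, for fixed $u\in O$ and large $i$, we can have $u\notin L(z_i)$ only if $|\ell(f^{-j_i}u)-b_i|\le2$. Since $O$ has one point on each level, at most five points of $O$ satisfy this inequality for a given $i$. Hence $|O\setminus L|\le5$. ∎

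### 6.4. Proof of Proposition 8

Let $\theta$ be a partial map with infinite domain. The fixed-point set of $f$ is $N$, so its conjugates have only countably many possible fixed-point sets. After conjugating $\theta$, it suffices to count the conjugates $f'\supseteq\theta$ with fixed-point set $N$.

Choose distinct $z_i\in\operatorname{dom}\theta\setminus N$ such that the sets $\{u:\{z_i,\theta z_i,u\}\text{ is an edge}\}$ converge to some $L$. This set does not depend on $f'$. Write $f'=\phi^{-1}f\phi$. Then $\phi N=N$, so $\phi$ preserves edges and $L(\phi z_i)\to\phi L$. Claim 3 leaves two possibilities.

Suppose $\phi L=f^jP$. Replacing $\phi$ by $f^{-j}\phi$, we may assume $\phi L=P$. By (6.1), this determines $\phi|_V$ and hence $f'$.

Suppose instead that $\phi L$ is a cofinite subset of $O$. By Claim 1, the links of the points of $L$ converge to $\phi^{-1}\Gamma_h=\{\{u,f'u\}:u\in V\}$. So any two conjugates $f',f''$ of this kind have the same undirected graph. Every point is then fixed by $f'^{-1}f''$ or by $f'f''$. By Lemma 9, one of these two automorphisms is the identity.

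Thus at most three conjugates with a given fixed-point set extend $\theta$. This proves Proposition 8 and Theorem C. ∎
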